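\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{corol}[teo]{Corollary}
\newtheorem{conjecture}[teo]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\def\qedblack{\hfill$\blacksquare$}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}

\title{Partial Colourings of Kneser Graphs and\\ Embeddings of Complexes with Few Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{partial $s$-colouring} of a graph assigns one of $s$ colours to some of its vertices so that no edge is monochromatic. By a theorem of Lov\'asz, every partial $(n-2k+1)$-colouring of the Kneser graph $KG(n,k)$ leaves a vertex uncoloured. We show that it leaves more than $2^{k-2}k^{-5/4}$ vertices uncoloured, however large $n$ is. This proves a conjecture of Kiselev and Kupavskii. We then prove a stronger, topological conjecture of the same authors: a simplicial complex with at most $2^{k-2}k^{-5/4}$ faces of size $k$ embeds in $\R^{2k-3}$. Finally, for $k\geq3$, we determine the minimum number of monochromatic edges among the $(n-2k+1)$-colourings of $KG(n,k)$ whose colour classes induce subgraphs of maximum degree less than $\frac{k+1}{3}$.
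\end{abstract}

\begin{center}
\small{\textbf{Mathematics Subject Classification:} 05C15, 05D05, 05E45, 57Q35}

\small{\textbf{Keywords:} Kneser graphs, intersecting families, Borsuk--Ulam theorem, embeddings of simplicial complexes}
\end{center}

\section{Introduction}

All graphs and simplicial complexes in this paper are finite. We write $[n]=\{1,\dots,n\}$, and we denote by $\binom{[n]}{k}$ the family of its $k$-element subsets, or \emph{$k$-sets}. For $n\geq 2k$, the \emph{Kneser graph} $KG(n,k)$ has the $k$-sets as vertices and the pairs of disjoint $k$-sets as edges. A \emph{partial $s$-colouring} of a graph is a mapping from a subset of its vertices to $[s]$ under which adjacent vertices never get the same colour. The vertices outside this subset are \emph{uncoloured}. In 1978, Lov\'asz~\cite{Lovasz} proved that $\chi(KG(n,k))=n-2k+2$, so a partial $(n-2k+1)$-colouring of $KG(n,k)$ cannot reach every vertex. Kiselev and Kupavskii conjectured that it must in fact miss exponentially many.

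\begin{conjecture}\label{conj:vertices}\emph{\cite[Conjecture 1]{KK}} There is a constant $c>1$ such that, for all $k\geq2$ and $n\geq 2k$, every partial $(n-2k+1)$-colouring of $KG(n,k)$ leaves at least $c^k$ vertices uncoloured.
\end{conjecture}

The difficulty lies in obtaining a bound that does not deteriorate with $n$. As observed in \cite{KK}, averaging over copies of Schrijver's subgraph~\cite{Schrijver} gives an exponential bound when $n=O(k)$, but only a constant when $n\geq k^2$. We prove Conjecture~\ref{conj:vertices}, and we show that any $c<2$ will do once $k$ is large. Known constructions \cite{IK,KK} rule out $c>3$, and Kiselev and Kupavskii believe that $3$ is the correct base. That finer question is not resolved here.

Following a discussion with Frick and Tardos, Kiselev and Kupavskii also proposed a purely topological statement, which implies Conjecture~\ref{conj:vertices} through a theorem of Sarkaria. The \emph{size} of a face of a simplicial complex is its number of vertices. A complex with no faces of size $k$ always embeds in $\R^{2k-3}$, and the conjecture says that exponentially many such faces can be tolerated.

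\begin{conjecture}\label{conj:complexes}\emph{\cite[Conjecture 2]{KK}} There is a constant $c>1$ such that, for all $k\geq 2$, every simplicial complex with fewer than $c^k$ faces of size $k$ embeds in $\R^{2k-3}$.
\end{conjecture}

This is the stronger of the two forms given in \cite{KK}. The weaker one only asks that the deleted join of the complex have $\mathbb Z_2$-index at most $2k-3$. We prove the stronger form, again with any $c<2$ for large $k$.

Our starting point is the method by which Harutyunyan and Puig i Surroca~\cite{HP} bounded the dichromatic number of Kneser graphs. They modify the open sets in Greene's proof~\cite{Greene} of Lov\'asz's theorem, so that a pair of antipodal points produces a specific configuration. A random choice made beforehand, together with a union bound, excludes all such configurations. (Kupavskii~\cite{Kupavskii} had used B\'ar\'any's proof~\cite{Barany} in a similar way.) We follow this scheme, but what we choose at random is the order of the points on the sphere, as in the averaging argument of \cite{KK}. The new ingredient is one additional dimension and one additional open set. They force \emph{both} halves of the configuration to come from uncoloured vertices, which makes the union bound independent of $n$.

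The rest of the paper has three sections. Conjecture~\ref{conj:vertices} is proved in Section~\ref{sec:vertices}, where we also deduce a bound for smaller numbers of colours. Section~\ref{sec:complexes} contains the proof of Conjecture~\ref{conj:complexes}. In Section~\ref{sec:edges} we turn to monochromatic edges and solve a special case of a problem that goes back to Bj\"orner.

\section{The uncoloured vertices of Kneser graphs}\label{sec:vertices}

We first recall the best known construction, which is due to Kiselev and Kupavskii~\cite{KK} and appears with the count below in \cite{IK}. Let $n\geq 3k-2$, and split $[n]$ into $k-1$ triples, one special element and $n-3k+2$ further elements. Each triple provides a colour for the $k$-sets that meet it at least twice, and each further element provides a colour for the $k$-sets that contain it. This uses $n-2k+1$ colours. A $k$-set is left uncoloured exactly when it consists of the special element and one element from each triple, so there are $3^{k-1}$ uncoloured vertices.

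For the lower bound we need three lemmas. Let $\Sp^d$ be the unit sphere of $\R^{d+1}$, and call a set $U\subseteq\Sp^d$ \emph{antipodal-free} if $U\cap(-U)=\emptyset$. The first lemma is Greene's form of the Borsuk--Ulam theorem.

\begin{lemma}\label{lem:Greene}\emph{\cite{Greene}} The sphere $\Sp^d$ is not the union of $d+1$ antipodal-free sets, each of them open or closed.
\end{lemma}

Given $1\leq d<n$, consider the vectors $y_j=(-1)^j(1,j,\dots,j^d)\in\R^{d+1}$ for $j\in[n]$. For $x\in\Sp^d$ we put
\[H(x)=\{j\in[n]\mid x\cdot y_j>0\}.\]
The sets $H(x)$ and $H(-x)$ are disjoint. Note that $x\cdot y_j=(-1)^jP_x(j)$, where $P_x$ is the non-zero polynomial of degree at most $d$ with coefficient vector $x$. The second lemma is the well-known alternating version of Gale's lemma (see \cite{AH,Matousek,Ziegler}). We include its short proof.

\begin{lemma}\label{lem:Gale} For every $x\in\Sp^d$ there are $n-d$ elements of $[n]$ which, read in increasing order, belong alternately to the two sets $H(x)$ and $H(-x)$.
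\end{lemma}
\begin{proof} Let $j_1<\dots<j_m$ be the elements of $[n]$ at which $P_x$ does not vanish. Call $i\in[m-1]$ a \emph{repetition} if $j_i$ and $j_{i+1}$ are both in $H(x)$ or both in $H(-x)$, and let $r$ be the number of repetitions.

If $i$ is a repetition, then $P_x(j_i)P_x(j_{i+1})$ has sign $(-1)^{j_{i+1}-j_i}$. Hence the number of roots of $P_x$ in the interval $(j_i,j_{i+1})$, counted with multiplicity, has the parity of $j_{i+1}-j_i$. The $j_{i+1}-j_i-1$ integers of this interval are roots, so the count is at least one more than that. It follows that $d\geq(n-m)+r$. Discarding $j_{i+1}$ for each repetition $i$ leaves an alternating sequence of length $m-r\geq n-d$.
\end{proof}

Two disjoint sets $A,B$ of equal size \emph{interlace} in a linear order of $[n]$ if the elements of $A\cup B$, read in that order, belong alternately to one set and to the other. The third lemma is the probabilistic one.

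\begin{lemma}\label{lem:order} Let $\ell\geq1$, and let $E$ be a set of fewer than $\frac12\binom{2\ell}{\ell}$ edges of $KG(n,\ell)$. Then there is a linear order of $[n]$ in which no pair of $E$ interlaces.
\end{lemma}
\begin{proof} Order $[n]$ uniformly at random. For $\{A,B\}\in E$, the positions of $A$ within $A\cup B$ form a uniformly random $\ell$-subset of $[2\ell]$, and exactly two such subsets make $A$ and $B$ interlace. The expected number of interlacing pairs of $E$ is therefore $2|E|/\binom{2\ell}{\ell}<1$.
\end{proof}

The \emph{shadow} $\partial\F$ of a family $\F\subseteq\binom{[n]}{k}$ consists of the $(k-1)$-sets that are contained in some member of $\F$. We say that $\F$ is \emph{untangled} if there is a linear order of $[n]$ in which no two members of $\partial\F$ interlace. Let
\[M_k=\frac1k\binom{2k-2}{k-1}^{1/2}.\]
The inequality $\binom{2j}{j}\geq 4^j/(2\sqrt j)$ shows that $M_k>2^{k-2}k^{-5/4}$ for every $k\geq2$.

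\begin{remark}\label{rem:small} Every family $\F\subseteq\binom{[n]}{k}$ with $k\geq2$ and $|\F|\leq M_k$ is untangled. Indeed, $|\partial\F|\leq kM_k$, so $\partial\F$ contains fewer than $\frac12(kM_k)^2=\frac12\binom{2k-2}{k-1}$ pairs of disjoint sets, and Lemma~\ref{lem:order} applies with $\ell=k-1$.
\end{remark}

\begin{teo}\label{teo:vertices} Let $k\geq2$ and $n\geq2k$. The chromatic number of $KG(n,k)$ does not change if the vertices of an untangled family are deleted. In particular, every partial $(n-2k+1)$-colouring of $KG(n,k)$ leaves more than $M_k$ vertices uncoloured.
\end{teo}
\begin{proof} The second statement follows from the first and Remark~\ref{rem:small}. Let $\F$ be untangled. After renaming the elements of $[n]$, no two members of $\partial\F$ interlace in the natural order. Put $s=n-2k+1$, and suppose that the $k$-sets outside $\F$ have been properly coloured with the colours $1,\dots,s$.

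We work on $\Sp^d$ with $d=s+1$. Then $n-d=2k-2$, so Lemma~\ref{lem:Gale} says that, for every $x\in\Sp^d$,
\begin{equation}\label{eq:interlace}
\text{some $(k-1)$-subset of $H(x)$ interlaces with some $(k-1)$-subset of $H(-x)$.}
\end{equation}
For a fixed $A\subseteq[n]$, the condition $A\subseteq H(x)$ defines an open subset of $\Sp^d$. Thus, for each $i\in[s]$, the set
\[U_i=\{x\in\Sp^d\mid H(x)\text{ contains a $k$-set of colour }i\}\]
is open. It is also antipodal-free, since disjoint $k$-sets have different colours. Let $X$ be the set of points $x$ such that neither $x$ nor $-x$ lies in $U_1\cup\dots\cup U_s$. This set is closed, and $X=-X$. Our aim is to cover one point of each antipodal pair of $X$ with a single further open set. We begin with
\[X_0=\{x\in X\mid\text{every $(k-1)$-subset of $H(x)$ belongs to }\partial\F\}.\]

\vspace{2mm}
\noindent\textbf{Observation 1.} The set $X_0$ is closed and antipodal-free.

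\vspace{2mm}
\noindent\textit{Proof.} We obtain $X_0$ from $X$ by removing the open sets $\{x\mid A\subseteq H(x)\}$, where $A$ ranges over the $(k-1)$-sets outside $\partial\F$. Hence $X_0$ is closed. If both $x$ and $-x$ were in $X_0$, then \eqref{eq:interlace} would give two interlacing members of $\partial\F$. \qedblack

\vspace{2mm}
\noindent\textbf{Observation 2.} The set $Y=X\setminus(X_0\cup(-X_0))$ is finite.

\vspace{2mm}
\noindent\textit{Proof.} Suppose that $x\in X$ and $|H(x)|\geq k$. No $k$-subset of $H(x)$ is coloured, so all of them are in $\F$. Every $(k-1)$-subset of $H(x)$ extends to one of them, and therefore $x\in X_0$.

Consequently, if $x\in Y$, then both $H(x)$ and $H(-x)$ have at most $k-1$ elements. The polynomial $P_x$ then vanishes at $n-2k+2=d$ points of $[n]$. A non-zero polynomial of degree at most $d$ is determined up to a scalar by $d$ distinct roots, so $|Y|\leq2\binom nd$. \qedblack
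\vspace{2mm}

Note that $Y=-Y$. Let $X_1$ be obtained from $X_0$ by adding exactly one point from each antipodal pair of $Y$. By the two observations, $X_1$ is compact and antipodal-free, and $X=X_1\cup(-X_1)$. The disjoint compact sets $X_1$ and $-X_1$ are at a positive distance from each other, so $X_1$ is contained in an antipodal-free open set $U_0$. (If $X_1$ is empty, take $U_0=\emptyset$.)

Finally, consider the closed set $W=\Sp^d\setminus(U_0\cup U_1\cup\dots\cup U_s)$. If $x$ and $-x$ were both in $W$, then they would be in $X$, and one of them would be in $X_1\subseteq U_0$, which is impossible. Thus $W$ is antipodal-free as well. The sets $U_0,U_1,\dots,U_s,W$ cover $\Sp^d$, and there are $s+2=d+1$ of them. This contradicts Lemma~\ref{lem:Greene}.
\end{proof}

Since $M_k=(2-\text o(1))^k$, Conjecture~\ref{conj:vertices} holds with any $c<2$ when $k$ is large enough. For the finitely many remaining values of $k\geq2$ it is enough to know that at least two vertices are uncoloured. This follows from Schrijver's theorem~\cite{Schrijver}, by which the $k$-sets without two cyclically consecutive elements induce a subgraph of chromatic number $n-2k+2$: we may rename the elements so that any one given $k$-set contains $1$ and $2$.

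Theorem~\ref{teo:vertices} and Lemma~\ref{lem:order} show more precisely that the shadow of the uncoloured family contains at least $\frac12\binom{2k-2}{k-1}$ pairs of disjoint sets. This count is best possible up to a factor of $2k-1$. To see this, colour each $k$-set that meets $[n-2k+1]$ with its least element, so that the uncoloured vertices are the $k$-subsets of a set of size $2k-1$.

Conjecture~\ref{conj:vertices} concerns the extreme case of a problem of Erd\H os, who asked for the largest union of $s$ intersecting families of $k$-sets (see \cite{EL,FF}). The obvious partial $s$-colouring leaves $\binom{n-s}{k}$ vertices uncoloured. This is optimal for fixed $s$ and $n\geq2k+C_sk^{2/3}$ \cite{EL}, and for large $n$ with $n-s>(2+\varepsilon)k^2$ \cite{IK}, but not in general \cite{FF,IK}. Theorem~\ref{teo:vertices} gives a lower bound of the same shape down to $n-s=2k-1$.

\begin{corol} There is an integer $h_0$ with the following property. If $k\geq2$, $s\geq1$ and $h=n-s\geq\max\{2k-1,h_0\}$, then every partial $s$-colouring of $KG(n,k)$ leaves at least $\binom{5h/8}{k}$ vertices uncoloured.
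\end{corol}
\begin{proof} Let $\ell=\lceil h/2\rceil$, so that $\ell\geq k$ and $s\leq n-2\ell+1$. Give each $\ell$-set the colour of one of its coloured $k$-subsets, if it has any. This is a partial $s$-colouring of $KG(n,\ell)$. By Theorem~\ref{teo:vertices}, there are more than $M_\ell$ sets of size $\ell$ all of whose $k$-subsets are uncoloured. Since $\binom{5\ell/4}{\ell}=O(1.87^{\ell})$, we have $M_\ell\geq\binom{5\ell/4}{\ell}$ if $h_0$ is large.

Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{LovaszBook} states that, for any real $\xi\geq\ell$, a family of at least $\binom{\xi}{\ell}$ sets of size $\ell$ has at least $\binom{\xi}{k}$ subsets of size $k$ in total. We apply it with $\xi=5\ell/4\geq5h/8$.
\end{proof}

\section{The embedding dimension of complexes with few faces}\label{sec:complexes}

Let $\Delta$ be a simplicial complex with vertex set $[n]$, and let $\|\Delta\|$ be its polyhedron. We identify a point of $\|\Delta\|$ with its vector of barycentric coordinates, whose support is a face of $\Delta$. An \emph{embedding} of $\Delta$ in $\R^d$ is an injective continuous map $\|\Delta\|\to\R^d$. The following classical fact is the case of Conjecture~\ref{conj:complexes} in which there are no faces of size $k$.

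\begin{teo}\label{teo:realisation}\emph{\cite[Theorem 1.6.1]{Matousek}} Every simplicial complex of dimension at most $k-2$ embeds in $\R^{2k-3}$.
\end{teo}

Conjecture~\ref{conj:complexes} places no restriction on the number of smaller faces, and these are the obstacle. We deal with them by fitting all the large faces inside a hyperplane and lifting the remaining ones above it. The first step uses the standard description of crossings on the moment curve.

\begin{lemma}\label{lem:moment} Let $\ell\geq2$, and let $K$ be a simplicial complex whose vertices are in $[n]$. If no two faces of $K$ of size $\ell$ interlace in the natural order, then the map $f:\|K\|\to\R^{2\ell-2}$ given by $f(p)=\sum_j p_j\,(j,j^2,\dots,j^{2\ell-2})$ is injective.
\end{lemma}
\begin{proof} Suppose that $f(p)=f(q)$ with $p\neq q$, and let $\lambda=p-q$. Then $\sum_j\lambda_jP(j)=0$ for every polynomial $P$ of degree at most $2\ell-2$. If the non-zero entries of $\lambda$ changed sign at most $2\ell-2$ times, we could choose such a $P$ having the sign of $\lambda_j$ at each $j$ with $\lambda_j\neq0$, and the sum would be positive. Hence there are $2\ell$ indices along which $\lambda$ alternates in sign. The $\ell$ indices where it is positive lie in the support of $p$, and the other $\ell$ lie in the support of $q$. They form two interlacing faces of $K$, a contradiction.
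\end{proof}

\begin{teo}\label{teo:complexes} Let $k\geq2$, and let $\Delta$ be a simplicial complex whose faces of size $k$ form an untangled family. Then $\Delta$ has a piecewise linear embedding in $\R^{2k-3}$. In particular, this holds whenever $\Delta$ has at most $M_k$ faces of size $k$.
\end{teo}
\begin{proof} The second statement follows from the first and Remark~\ref{rem:small}. Let $\F$ be the family of faces of size $k$. If $k=2$, then $\F$ is empty, because any two singletons interlace, and the result is trivial. So let $k\geq3$, and rename the vertices so that no two members of $\partial\F$ interlace in the natural order.

Let $K$ be the subcomplex of $\Delta$ formed by the faces of size at least $k$ and their subsets. Every face of $K$ of size $k-1$ belongs to $\partial\F$. By Lemma~\ref{lem:moment} with $\ell=k-1$, there is an injective map $f:\|K\|\to\R^{2k-4}$ that is affine on each face.

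Let $\Delta'$ be the barycentric subdivision of $\Delta$. Its vertices are the barycentres $b_\sigma$ of the non-empty faces $\sigma\in\Delta$, and its simplices correspond to chains of such faces. Call $b_\sigma$ \emph{low} if $\sigma\in K$, and \emph{high} otherwise. A point of $\|\Delta\|$ lies in $\|K\|$ exactly when the smallest simplex of $\Delta'$ containing it has only low vertices.

We define a map $g:\|\Delta\|\to\R^{2k-4}\times\R$ on the vertices of $\Delta'$, and extend it affinely to each simplex of $\Delta'$. For a low vertex $b$ we set $g(b)=(f(b),0)$, so that $g=(f,0)$ on all of $\|K\|$. We then place the high vertices one at a time. Each is sent to a point with positive last coordinate that is not in the affine hull of any $2k-3$ or fewer points placed before. This is possible because there are finitely many such hulls, each of dimension at most $2k-4$.

Suppose that $g(p)=g(q)$ for two distinct points $p,q\in\|\Delta\|$. The last coordinate of $g$ vanishes precisely on $\|K\|$, where $g$ is injective. Hence neither $p$ nor $q$ is in $\|K\|$. The smallest simplex of $\Delta'$ containing $p$ thus corresponds to a chain whose largest face is outside $K$. That face has size at most $k-1$, so the simplex has at most $k-1$ vertices. The same holds for $q$.

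Write $p=\sum_b\alpha_b b$ and $q=\sum_b\beta_b b$ in the barycentric coordinates of $\Delta'$. Then
\[\sum_b(\alpha_b-\beta_b)\,g(b)=0,\qquad\sum_b(\alpha_b-\beta_b)=0,\]
and $\alpha_b\neq\beta_b$ for at most $2k-2$ vertices $b$. There are two possibilities.

\textbf{Case 1.} $\alpha_b\neq\beta_b$ for some high vertex $b$.

Take the last such vertex to have been placed. Its image is in the affine hull of at most $2k-3$ points placed before it, contrary to the construction.

\textbf{Case 2.} $\alpha_b=\beta_b$ for every high vertex $b$.

The low vertices then have the same total weight $t$ in $p$ and in $q$, and $t>0$ because $p\neq q$. The points
\[p_0=\frac1t\sum_{b\text{ low}}\alpha_b b\qquad\text{and}\qquad q_0=\frac1t\sum_{b\text{ low}}\beta_b b\]
are distinct points of $\|K\|$, and $g(p_0)=g(q_0)$. This contradicts the injectivity of $f$.
\end{proof}

This proves Conjecture~\ref{conj:complexes} with any $c<2$ for large $k$. The remaining values of $k$ only affect the constant, since a complex with a single face of size $k$ also embeds in $\R^{2k-3}$. Indeed, a single $k$-set is an untangled family when $k\geq3$, and the case $k=2$ is clear.

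The quantity $M_k$ cannot be replaced by $3^{k-1}$ in Theorem~\ref{teo:complexes}. The join of a point with $k-1$ copies of a three-point set has $3^{k-1}$ faces of size $k$. Its deleted join is a sphere of dimension $2k-2$, so it does not embed in $\R^{2k-3}$ (see \cite[Section 5.5]{Matousek}).

\section{Bj\"orner's problem}\label{sec:edges}

Instead of leaving vertices uncoloured, one can colour all of them with $n-2k+1$ colours and count the monochromatic edges. Colour each $k$-set that meets $[n-2k]$ with its least element, and give the last colour to all the other $k$-sets. The monochromatic edges then form a matching of size $\frac12\binom{2k}{k}$. An exercise of Bj\"orner in \cite[Section 3.5]{Matousek} states that this number is the minimum when $k=2$ or $n=2k+1$, and the general case is posed in \cite[Problem 7]{KK}. The subgraphs constructed by Kaiser and Stehl\'ik~\cite{KS} give the lower bound $2^{-k}\binom{2k}{k}$ (see \cite{KK}).

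We show that the colouring above is optimal among those in which no vertex meets many monochromatic edges. As in \cite{HP}, the key step is to consider the most frequent colour in a hemisphere.

\begin{teo}\label{teo:edges} Let $k\geq3$ and $n\geq2k$. Suppose that the vertices of $KG(n,k)$ are coloured with $n-2k+1$ colours, and that every vertex has fewer than $\frac{k+1}{3}$ neighbours of its own colour. Then at least $\frac12\binom{2k}{k}$ edges are monochromatic.
\end{teo}
\begin{proof} Put $d=n-2k$. We may assume that $d\geq1$, since all edges are monochromatic when $d=0$. Suppose that there are fewer than $\frac12\binom{2k}{k}$ monochromatic edges. By Lemma~\ref{lem:order}, we may rename the elements so that none of these edges interlaces in the natural order.

Any $d+1$ of the vectors $y_1,\dots,y_n\in\R^{d+1}$ are linearly independent. The hyperplanes orthogonal to them cut $\Sp^d$ into the cells of a regular cell complex, on each of which the pair $(S,T)=(H(x),H(-x))$ is constant. The cell with pair $(S,T)$ has dimension
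\[d-(n-|S|-|T|)=|S|+|T|-2k.\]
Its opposite cell has pair $(T,S)$, and the cells on its boundary have pairs $(S',T')$ with $S'\subseteq S$ and $T'\subseteq T$. By Lemma~\ref{lem:Gale}, $S$ and $T$ contain two interlacing $k$-sets.

Let $\Sigma$ be the set of vectors $p-q\in\R^{d+1}$, where $p$ and $q$ are probability vectors on the $d+1$ colours with disjoint supports. Radial projection is an antipode-preserving homeomorphism from $\Sigma$ to the unit sphere of the hyperplane $\sum_i z_i=0$, which is a copy of $\Sp^{d-1}$. Let $C(S)$ denote the set of colours of the $k$-subsets of $S$, and define
\[Z(S,T)=\{p-q\in\Sigma\mid\operatorname{supp}p\subseteq C(S),\ \operatorname{supp}q\subseteq C(T)\}.\]
These sets grow with $S$ and $T$, and $Z(T,S)=-Z(S,T)$.

\vspace{2mm}
\noindent\textbf{Claim.} If $(S,T)$ is the pair of a cell of dimension $j$, then $Z(S,T)$ is either contractible or a sphere of dimension at least $j$.

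\vspace{2mm}
\noindent\textit{Proof.} Suppose first that $C(S)\neq C(T)$, say $i\in C(S)\setminus C(T)$. Moving $p$ linearly to the unit vector $e_i$ keeps its support disjoint from that of $q$. This deforms $Z(S,T)$ onto the non-empty convex set $\{e_i-q\mid\operatorname{supp}q\subseteq C(T)\}$, so $Z(S,T)$ is contractible.

Now suppose that $C(S)=C(T)$. Then $j\geq1$, because for $j=0$ the sets $S$ and $T$ are interlacing $k$-sets and hence have different colours. Let $N=|C(S)|$. The set $Z(S,T)$ is a sphere of dimension $N-2$, so we must rule out that $N\leq j+1$.

By symmetry, assume that $|T|=k+b\geq|S|$. Then $b\geq j/2>0$, and $N\leq j+1$ would give $N\leq2b+1$. Some colour would then appear on at least
\[\frac{1}{2b+1}\binom{k+b}{k}\geq\frac{k+1}{3}\]
of the $k$-subsets of $T$. Here we used that the left-hand side increases with $b$, as $(k+b+1)(2b+1)\geq(b+1)(2b+3)$. That colour also appears on a $k$-subset of $S$, which therefore has at least $\frac{k+1}{3}$ neighbours of its own colour, a contradiction. \qedblack
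\vspace{2mm}

We now build a continuous map $\varphi:\Sp^d\to\Sigma$ that satisfies $\varphi(-x)=-\varphi(x)$ and sends the closed cell with pair $(S,T)$ into $Z(S,T)$. We proceed by induction on the dimension $j$ of the cells, taking one cell from each pair of opposite cells. On the boundary of that cell, $\varphi$ is already defined and takes values in $Z(S,T)$. By the Claim, $Z(S,T)$ is non-empty and $(j-1)$-connected, so $\varphi$ extends over the cell. On the opposite cell we define $\varphi$ by symmetry. The result is an antipode-preserving map $\Sp^d\to\Sp^{d-1}$, which the Borsuk--Ulam theorem forbids.
\end{proof}

We do not know whether the degree condition in Theorem~\ref{teo:edges} can be dropped. It also remains to find the correct base of the exponential in Theorems~\ref{teo:vertices} and~\ref{teo:complexes}, which lies between $2$ and $3$. The count of disjoint pairs behind both results is already nearly tight, so reaching the value $3$ predicted in \cite{KK} will need more than a better estimate of that count.

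\end{document}
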